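\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\calclayout
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\wG}{\widetilde G}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Gtwo}{{\mathfrak G}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Free Actions without Surgery]
{Free Actions of Extraspecial $p$-Groups on $S^n\times S^n$ without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

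\begin{abstract}
For every odd prime $p$, we give a short and elementary construction of a
free smooth action of the extraspecial group of order $p^3$ and exponent $p$
on $S^{2p-1}\times S^{2p-1}$. The action is a pull-back of the linear action
on a Stiefel manifold. This replaces the bordism and surgery proof of
Hambleton and \"Unl\"u. The same method gives free actions on
$S^{2pr-1}\times S^{2pr-1}$ for all $r\geq 1$, and shows that every finite
$p$-group of rank two acts freely and smoothly on some $S^n\times S^n$.
\end{abstract}
\maketitle

\section*{Introduction}

A finite group which acts freely on a product of two spheres has rank at
most two, that is, it contains no subgroup $(\cy p)^3$ with $p$ prime
(Conner \cite{conner}, Heller \cite{heller}). For $p$-groups the converse
is due to Adem, Davis and \"Unl\"u \cite{adu} when $p>3$, and to \"Unl\"u
and Yal\c c\i n \cite{uy} in general. Their constructions usually produce
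spheres of different dimensions.

For spheres of equal dimension, the basic test case is the non-abelian group
$G_p$ of order $p^3$ and exponent $p$, with $p$ odd. The main theorem of
Hambleton and \"Unl\"u \cite[Theorem A]{hu07} provides a free $G_p$-action
on a finitely dominated complex $X\simeq S^{2p-1}\times S^{2p-1}$, and a free
smooth action on $S^{2p-1}\times S^{2p-1}$ when $p$ is a regular prime. In
\cite{hu10} they removed the regularity assumption, and treated all finite
subgroups of the Lie group $\wG_p$ obtained by enlarging the centre of $G_p$
to a circle. Both proofs go through spectral sequence calculations in bordism,
followed by surgery. For $p=3$ they also constructed a free $\wG_3$-action by
explicit gluing (\cite[Theorem C]{hu07}, \cite{hu09}). We know of no earlier
proof for $p>3$ which avoids surgery. Our purpose is to give an elementary
proof of the following statement, which contains all of these results.

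\begin{thma}
For every odd prime $p$, there is a free smooth action of $\wG_p$, and hence
of $G_p$, on $S^{2p-1}\times S^{2p-1}$. In particular, this product has the
structure of a finite free $G_p$-CW complex.
\end{thma}

The complete proof occupies Sections \ref{sec:reps}--\ref{sec:A}, and uses
linear algebra and general position. Two of its ingredients come from earlier
work. The group $\wG_p$, and the plan of finding the action on a sphere bundle
over its $p$-dimensional representation sphere, are taken from the case $p=3$
in \cite{hu07}, \cite{hu09}. The use of representations of \emph{fixity one},
which give free actions on Stiefel manifolds of $2$-frames, is taken from
\cite{adu}, where it leads to a free $G_p$-action on
$S^{2p-1}\times S^{4p-5}$. The new step is to use a fixity one representation
of dimension $p+1$ of the \emph{quotient} $\cy p\times\cy p$, and to pull its
Stiefel bundle back along a non-linear map.

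The last two sections, which are not needed for Theorem A, give further
applications of the method. By the work of Lewis \cite{lewis}, a free
$G_p$-action on $S^n\times S^n$ requires $n=2pr-1$. Existence for $r>1$ was
left open in \cite{hu07}, except for $(p,r)=(3,2)$.

\begin{thmb}\mbox{}
\begin{enumerate}
\item For every odd prime $p$ and every $r\geq 1$, there is a free smooth
action of $G_p$ on $S^{2pr-1}\times S^{2pr-1}$.
\item If $G$ is a finite subgroup of odd order in the compact exceptional Lie
group $\Gtwo$, then there is a free smooth action of $G$ on
$S^{11}\times S^{11}$.
\end{enumerate}
\end{thmb}

Part (2) is \cite[Theorem B]{hu07}, which was proved there by surgery.
Finally, if the dimension is not prescribed, then the rank is the only
restriction for $p$-groups.

\begin{thmc}
Let $p$ be any prime, and let $G$ be a finite $p$-group of rank two. Then
there is a free smooth action of $G$ on $S^n\times S^n$, for $n=2(p-1)|G|-1$.
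\end{thmc}

It was conjectured in the Introduction of \cite{hu10} that, for $p>3$, a rank
two $p$-group with such an action must be metacyclic or a subgroup of $\wG_p$.
Blackburn's rank two groups $B(k,\epsilon)$, which are listed there, are of
neither kind. Theorem C therefore disproves this conjecture.

\setcounter{tocdepth}{1}
\tableofcontents

\section{An overview of the proof}

We write $S(W)$ for the unit sphere of a representation $W$, and $W^g$ or
$W^C$ for the subspace fixed by an element $g$ or a subgroup $C$. If $W$ is
unitary, then $V_2(W)$ denotes the manifold of pairs of vectors which are
orthonormal for the hermitian inner product.

The group $\wG_p$ is a central extension
$$1\to S^1\to \wG_p\to Q\to 1,\qquad Q=\cy p\times\cy p,$$
and it acts linearly on $S^{2p-1}$ so that the circle acts freely. There are
three steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
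\item We write down a representation $W=\bC^{p+1}$ of $Q$ such that $Q$ acts
freely on $V_2(W)$.
\item We find an equivariant map $u\colon S^{2p-1}\to S(W)=S^{2p+1}$ by
general position.
\item We pull back the $S^{2p-1}$-bundle $V_2(W)\to S(W)$:
$$\xymatrix{M\ar[r]\ar[d]& V_2(W)\ar[d]\\ S^{2p-1}\ar[r]^{u}& S^{2p+1}}$$
\end{enumerate}
The action on $M$ is free because $S^1$ acts freely on $S^{2p-1}$ and $Q$
acts freely on $V_2(W)$. The manifold $M$ is a product because $u$ misses a
point.

\section{Representations of the extension group}\label{sec:reps}

\subsection{Definition of $\wG_p$}
Fix an odd prime $p$, put $\omega=e^{2\pi i/p}$, and index the standard basis
of $\bC^p$ by $\cy p$. Define $a,b\in U(p)$ by
$$ae_j=\omega^je_j,\qquad be_j=e_{j+1}.$$
Then $a^p=b^p=1$ and $ab=\omega ba$. The $p^3$ matrices $\omega^ka^ib^j$ form
a non-abelian group, which has exponent $p$ because $p$ is odd. This is $G_p$.
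Let $S^1\subset U(p)$ be the group of scalars, and set
$$\wG_p=S^1\cdot G_p\subset U(p),\qquad Q=\wG_p/S^1\cong\cy p\times\cy p.$$
The group $\wG_p$ acts on $S^{2p-1}=S(\bC^p)$, and $Q$ acts on
$\CP^{p-1}=S^{2p-1}/S^1$. Let $F\subset\CP^{p-1}$ be the set of points with
non-trivial stabilizer in $Q$.

\begin{lemma}\label{lem:F}
The set $F$ is finite, and each of its points has stabilizer of order $p$.
\end{lemma}

\begin{proof}
Let $g\in\wG_p$ be non-scalar. For at least one $h\in\{a,b\}$ we have
$gh=\zeta hg$, with $\zeta$ a primitive $p$-th root of unity. Then $h$ carries
the $\lambda$-eigenspace of $g$ to its $\zeta\lambda$-eigenspace. Hence $g$
has $p$ distinct eigenvalues, and $h$ permutes the eigenlines cyclically. So
$g$ has exactly $p$ fixed points in $\CP^{p-1}$, and none of them is fixed by
all of $Q$.
\end{proof}

\subsection{The representation $W$}
Let $C_0,\dots,C_p$ be the $p+1$ subgroups of order $p$ in $Q$. For each $t$,
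choose a character $\chi_t\colon Q\to S^1$ with kernel $C_t$, and put
$$W=\chi_0\oplus\chi_1\oplus\dots\oplus\chi_p.$$
We also regard $W$ as a unitary representation of $\wG_p$.

\begin{lemma}\label{lem:W}
If $1\neq q\in Q$, then $W^q$ is a complex line.
\end{lemma}

\begin{proof}
The element $q$ belongs to exactly one of the subgroups $C_t$.
\end{proof}

\section{The construction of the equivariant map}\label{sec:map}

We will use the easy case of Sard's theorem: the image of a smooth map into a
manifold of larger dimension has measure zero.

\begin{proposition}\label{prop:map}
There is a smooth $Q$-equivariant map $f\colon\CP^{p-1}\to W$ with no zeros.
\end{proposition}

\begin{proof}
Any equivariant map from a finite invariant subset of $\CP^{p-1}$ to $W$
extends to a smooth equivariant map on $\CP^{p-1}$. Indeed, we may take any
smooth extension $\phi$ and replace it by its average
$y\mapsto |Q|^{-1}\sum_{q\in Q}q^{-1}\phi(qy)$.

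By Lemmas \ref{lem:F} and \ref{lem:W}, the stabilizer of each point of $F$
fixes a non-zero vector of $W$. Choosing such a vector for one point in each
orbit, we get an equivariant map $F\to W\setminus\{0\}$. Extend it to a smooth
equivariant map $f_0\colon\CP^{p-1}\to W$. The zero set $K$ of $f_0$ is compact
and disjoint from $F$. If $K$ is empty we are done, and otherwise we perturb
$f_0$ as follows.

The orbit of a point $y\in K$ is free, so a smooth equivariant map can be
given any prescribed value at $y$. By compactness, there are smooth
equivariant maps $f_1,\dots,f_N\colon\CP^{p-1}\to W$ whose values span $W$
over $\bR$ at every point of an open set $U\supset K$. Put
$$\Phi(y,s)=f_0(y)+s_1f_1(y)+\dots+s_Nf_N(y),\qquad s\in\bR^N.$$
On $U\times\bR^N$ this map is a submersion, so its zeros there form a manifold
of dimension
$$(2p-2)+N-(2p+2)<N.$$
The projection of this manifold to $\bR^N$ has measure zero. Hence there are
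arbitrarily small $s$ for which $f=\Phi(-,s)$ has no zeros in $U$. If $s$ is
small enough, then $f$ has no zeros in the compact set $\CP^{p-1}\setminus U$
either, because $f_0$ has none there.
\end{proof}

\section{The proof of Theorem A}\label{sec:A}

\begin{proof}[The proof of Theorem A]
Take $f$ from Proposition \ref{prop:map}, and define a smooth
$\wG_p$-equivariant map $u\colon S^{2p-1}\to S(W)$ by
$u(x)=f([x])/\|f([x])\|$. Let
$$M=\{(x,w)\in S^{2p-1}\times S(W)\mid \la u(x),w\ra=0\},$$
where $\la\ ,\ \ra$ is the hermitian inner product. Thus $M$ is the pull-back
along $u$ of the smooth bundle $V_2(W)\to S(W)$, $(v,w)\mapsto v$, whose fibre
is $S(v^\perp)=S^{2p-1}$. Since $2p-1<2p+1$, the map $u$ misses a point of
$S(W)$. The complement of that point is diffeomorphic to $\bR^{2p+1}$, so the
bundle is smoothly trivial over it. Therefore $M$ is diffeomorphic to
$S^{2p-1}\times S^{2p-1}$.

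Since $u$ is equivariant, $\wG_p$ acts smoothly on $M$ by $g(x,w)=(gx,gw)$.
Suppose that $g$ fixes $(x,w)$, and let $q$ be the image of $g$ in $Q$. Then
$u(x)$ and $w$ are orthonormal vectors in $W^q$, so $q=1$ by Lemma
\ref{lem:W}. Now $g$ is a scalar with $gx=x$, and so $g=1$. Hence the action
is free.

Finally, a triangulation of the closed smooth manifold $M/G_p$ lifts to a
finite free $G_p$-CW structure on $M$.
\end{proof}

\begin{remark}
The representation $W$ accounts for the choice of $k$-invariant in
\cite[\S4]{hu07}. Let $\alpha,\beta\in H^2(Q;\bZ)=\Hom(Q,S^1)$ be dual to
$a,b$, and take the characters $\chi_t$ to be $-\alpha$ and $\beta+t\alpha$,
for $0\leq t<p$. The total Chern class of $W$ is then
$(1-\alpha)(1-\alpha^{p-1}+\beta^p-\alpha^{p-1}\beta)$. So the equivariant
Euler class of $M\to S^{2p-1}$ is the pull-back of
$c_p(W)=\alpha^p-\alpha^{p-1}\beta+\beta^p$, the class called $\theta_2$ in
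\cite{hu07}.
\end{remark}

\section{Actions in other dimensions}

We now replace the vector $u(x)$ by an injective linear map. For orthogonal
representations $A$ and $B$ of a group $G$, let
$\Mon(B,A)\subset\Hom_{\bR}(B,A)$ be the open set of injective maps, with $G$
acting by conjugation. We need two standard facts.
\begin{itemize}
\item If $\dim_{\bR}A-\dim_{\bR}B=n+1$, then $\Mon(B,A)$ is homotopy
equivalent to the Stiefel manifold $O(\dim_{\bR}A)/O(n+1)$, which is
$n$-connected \cite[\S25]{steenrod}.
\item A closed manifold with a smooth action of a finite group $G$ has a
finite $G$-CW structure \cite{illman}.
\end{itemize}

\begin{proposition}\label{prop:general}
Let $V$, $A$, $B$ be orthogonal representations of a finite group $G$, with
$\dim_{\bR}V=\dim_{\bR}A-\dim_{\bR}B=n+1$. Let $\cC$ be the set of subgroups
$C$ of prime order with $V^C\neq0$, and put $N_C=\{g\in G\mid gV^C=V^C\}$.
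Suppose that, for all $C,C'\in\cC$,
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item the spheres $S(V^C)$ and $S(V^{C'})$ are equal or disjoint,
\item $\dim_{\bR}A^C=\dim_{\bR}B^C$, and
\item there is a continuous $N_C$-equivariant map $S(V^C)\to\Mon(B,A)$.
\end{enumerate}
Then there is a free smooth action of $G$ on $S^n\times S^n$.
\end{proposition}

\begin{proof}
The set $\Sigma\subset S(V)$ of points with non-trivial stabilizer is the
union of the spheres $S(V^C)$, and $G$ permutes these spheres. Choose a map as
in (iii) for one sphere in each orbit. By (i), the translates of these maps
define a $G$-map $\Sigma\to\Mon(B,A)$. The sphere $S(V)$ is obtained from
$\Sigma$ by attaching free $G$-cells of dimension at most $n$, and the target
is $n$-connected. So our map extends to a $G$-map $f\colon S(V)\to\Mon(B,A)$.
We may assume that $f$ is smooth: approximate it by a smooth map to
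$\Hom_{\bR}(B,A)$ and average over $G$. For a close enough approximation the
values remain in the open set $\Mon(B,A)$.

The group $G$ acts diagonally on
$$M=\{(x,w)\in S(V)\times S(A)\mid w\perp f(x)(B)\}.$$
This is the pull-back along $f$ of a smooth $S^n$-bundle over $\Mon(B,A)$.
Since $\Mon(B,A)$ is $n$-connected, $f$ is non-equivariantly null-homotopic,
and so $M$ is diffeomorphic to $S^n\times S^n$. If $(x,w)\in M$ had a
non-trivial stabilizer, it would be fixed by some $C\in\cC$. Then $f(x)$ would
be a $C$-equivariant injection, so that $f(x)(B^C)=A^C$ by (ii). The unit
vector $w\in A^C$ would be orthogonal to itself, which is impossible.
\end{proof}

\begin{proof}[The proof of Theorem B]
(1) Let $G=G_p$, with centre $Z=\la\omega\ra$. Take
$$V=(\bC^p)^{\oplus r},\qquad A=W^{\oplus r},\qquad B=\bC^r,$$
with trivial action on $B$, so that $n+1=2pr$. The stabilizer of a point of
$S(V)$ fixes a non-zero vector of $\bC^p$. It therefore injects into $Q$, and
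has order at most $p$ by Lemma \ref{lem:F}. Hence distinct members of $\cC$
have disjoint fixed spheres. This gives (i), and shows that $N_C$ is the
normalizer $CZ$ of $C$. By Lemma \ref{lem:W} we have $\dim_{\bC}A^C=r$, which
gives (ii). The group $CZ$ acts trivially on $A^C$, so for (iii) we take the
constant map whose value is any isomorphism $B\to A^C$.

\smallskip
(2) The group $\Gtwo\subset SO(7)$ acts transitively on $S^6$ with stabilizer
$SU(3)$. The non-trivial irreducible real representations of a group of odd
order have even dimension, so $G$ fixes a point of $S^6$. We may thus assume
that $G\subset SU(3)$. Take
$$V=(\bC^3)^{\oplus2},\qquad A=(\bC^3)^{\oplus3},\qquad B=\bR^6,$$
with trivial action on $B$, so that $n+1=12$. An element of $SU(3)$ which
fixes two linearly independent vectors is the identity. So for $C\in\cC$ the
space $L=(\bC^3)^C$ is a complex line, with $V^C=L^{\oplus2}$ and
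$A^C=L^{\oplus3}$. This gives (i) and (ii).

The group $N_C$ acts on $L$ through a subgroup $D\subset S^1$ of odd order.
Consider the oriented real $6$-plane bundle $S(V^C)\times_DA^C$ over the
$3$-dimensional lens space $Y=S(V^C)/D$. It is trivial, since the obstructions
lie in
$$H^2(Y;\pi_1SO(6))=H^2(Y;\cy2)=0\quad\text{and}\quad H^3(Y;\pi_2SO(6))=0.$$
A trivialization is an equivariant map $S(V^C)\to\Mon(B,A^C)\subset\Mon(B,A)$,
as required for (iii).
\end{proof}

\section{The proof of Theorem C}

As in Adem and Smith \cite{as}, the first sphere comes from a representation
induced from a central subgroup. Class functions similar to the function
$\theta$ below were used by Jackson, Klaus and Yal\c c\i n to prescribe
isotropy representations (see \cite{klaus}, \cite{yalcin}). The bundle
constructions in \cite{uy} and \cite{yalcin} pass to Whitney multiples, which
enlarges the fibre. Proposition \ref{prop:general} avoids that step, and so
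keeps the two dimensions equal.

\begin{proof}[The proof of Theorem C]
All dimensions in this proof are complex. Choose a central subgroup
$Z\subset G$ of order $p$, and define a class function on $G$ by
$$\theta(g)=\begin{cases}
(p-1)|G| & \text{if } g\in Z,\\
-|G| & \text{if } g\notin Z \text{ and } g^p=1,\\
0&\text{otherwise.}
\end{cases}$$
Let $\cE$ be the set of subgroups $E\cong\cy p\times\cy p$ containing $Z$. An
element $g\notin Z$ of order $p$ lies in exactly one of them, namely
$\la g,Z\ra$. Hence, for a subgroup $H\supseteq Z$ and an irreducible
representation $U$ of $H$ with character $\chi_U$, we have
\begin{equation}\label{eq:theta}
\frac{\la\theta|_H,\chi_U\ra}{[G:H]}=(p-1)p\dim U^Z
-\sum_{E\in\cE,\ E\subseteq H}\bigl(p^2\dim U^E-p\dim U^Z\bigr).
\end{equation}
The right side is an integer. Taking $H=G$, we see that
$\theta=\chi_A-\chi_B$ for some unitary representations $A$ and $B$ of $G$.
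Let $\lambda$ be a faithful one-dimensional representation of $Z$, and let $V$
be the sum of $p(p-1)$ copies of $\Ind_Z^G\lambda$. Then $Z$ acts freely on
$S(V)$, and
$$\dim V=(p-1)|G|=\dim A-\dim B.$$

We check the conditions of Proposition \ref{prop:general}. If $C\in\cC$, then
$C\neq Z$ and $CZ\in\cE$. Since $G$ has rank two,
\begin{equation}\label{eq:rank}
\text{every element of order $p$ which centralizes $C$ lies in $CZ$.}
\end{equation}

(i) Let $H\neq1$ be the stabilizer of a point of $S(V)$, and let $C$ be a
central subgroup of $H$ of order $p$. Since $H\cap Z=1$, we have
$H\cap CZ=C$. By \eqref{eq:rank}, $C$ is the only subgroup of order $p$ in
$H$. Thus distinct members of $\cC$ have disjoint fixed spheres.

(ii) For $C\in\cC$ we have
$\dim A^C-\dim B^C=\frac1p\sum_{g\in C}\theta(g)=0$.

(iii) By the proof of (i), $N_C$ normalizes $C$. Being a $p$-group, it
centralizes $C$. By \eqref{eq:rank}, the only member of $\cE$ contained in
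$N_C$ is $CZ$. For $H=N_C$, the right side of \eqref{eq:theta} is therefore
$$p^2\bigl(\dim U^Z-\dim U^{CZ}\bigr)\geq0.$$
So each irreducible representation of $N_C$ occurs in $A$ at least as often as
in $B$. Hence there is an $N_C$-equivariant linear injection $B\to A$, and we
take the constant map with this value.
\end{proof}

\end{document}
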